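# The Lemke–Kleitman conjecture for all finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lemke and Kleitman conjectured in 1989 that every sequence of $|G|$ elements of a finite group $G$ has a nonempty product-one subsequence whose reciprocal orders sum to at most $1$. This was known for abelian groups and a few nonabelian families. We prove it for every finite group, with the usual convention that the terms of a subsequence may be multiplied in any order. We also show that $|G|$ terms are needed exactly when $G$ is cyclic, dihedral, an elementary abelian $2$-group, or $A_4$.

## 1. Introduction

All groups are finite and written multiplicatively. A *sequence* over $G$ is a finite multiset of elements of $G$. We write $g^{[a]}$ for $a$ copies of $g$, and we regard different copies as different terms. The *cross number* of a sequence $S$ with terms $g_1,\dots,g_\ell$ is
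$$\mathsf k(S)=\sum_{i=1}^{\ell}\frac1{\operatorname{ord}(g_i)}.$$
A sequence is *product-one* if its terms can be ordered to have product $1$. It is *tiny* if it is nonempty, product-one, and has cross number at most $1$. It is *tiny-free* if it has no tiny subsequence. Following Zhong [10], let $\mathsf{ti}(G)$ be the least $t$ such that every sequence of $t$ elements of $G$ has a tiny subsequence.

**Conjecture (Lemke and Kleitman [9]).** Every finite group $G$ satisfies $\mathsf{ti}(G)\le |G|$.

### Previous results

Lemke and Kleitman [9] proved the conjecture for cyclic groups, which settled a question of Erdős and Lemke. They also verified it for dihedral groups. Chung [3] gave another proof for cyclic groups by pebbling in hypercubes.

Geroldinger [5] proved the conjecture for all abelian groups, and Elledge and Hurlbert [4] reproved this by pebbling. Girard [6] bounded $\mathsf{ti}(G)$ linearly in the exponent for abelian groups of fixed rank.

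Zhong [10] studied the inverse problem for cyclic groups, and the direct and inverse problems for dihedral and dicyclic groups. The survey [8] also records the nonabelian group of order $21$. Bushaw and Hurlbert [2] list the general nonabelian case as open.

### New results

**Theorem A.** Every finite group $G$ satisfies $\mathsf{ti}(G)\le|G|$. Equality holds if and only if $G$ is cyclic, dihedral, an elementary abelian $2$-group, or isomorphic to $A_4$.

The inequality follows from a stronger statement that counts only the powers of the terms. For a sequence $S$, put
$$U(S)=\{1\}\cup\bigcup_{g\text{ a term of }S}\langle g\rangle .$$
Call $S$ *standard* if
$$S=g_1^{[m_1-1]}\cdots g_r^{[m_r-1]},$$
where $r\ge0$, $m_i=\operatorname{ord}(g_i)\ge2$, and $\langle g_i\rangle\cap\langle g_j\rangle=1$ for $i\ne j$. A standard sequence has length $|U(S)|-1$.

**Theorem B.** Every tiny-free sequence $S$ over a finite group satisfies $|S|\le |U(S)|-1$. If equality holds, then $S$ is standard.

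One can ask for more, namely that the chosen terms multiply to $1$ in a prescribed order. We prove this variant when all terms have prime-power order, which covers every finite $p$-group. We do not prove it in general.

**Theorem C.** Let $S=(g_1,\dots,g_\ell)$ be a list of elements of prime-power order with $\ell\ge|U(S)|$. Then there are $t\ge1$ and indices $i_1<\dots<i_t$ with $g_{i_1}\cdots g_{i_t}=1$ and $\sum_j 1/\operatorname{ord}(g_{i_j})\le1$.

### Method

The starting point is the Amalgamation Lemma of He [7], which builds on [1] and on an argument of Girard. Given $p$ terms of equal order and a suitable quotient of order $p$, one replaces some of the terms by their sum without lowering the cross number. He uses this to study maximal cross numbers in abelian groups.

We amalgamate inside each cyclic subgroup separately. There the required quotient always exists, and commutativity of the ambient group is irrelevant.

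The induction uses a dichotomy modelled on Chung's [3]. Amalgamation leaves a few terms unused in each cyclic subgroup, so it is wasteful when many subgroups occur. In that situation Lemma 2 supplies a tiny subsequence that is short enough to make up for the loss.

## 2. Amalgamation

Let $K$ be a cyclic subgroup of $G$. A *$K$-block* is a nonempty sequence $B$, together with an ordering of its terms, whose product $\pi(B)$ lies in $K$ and which satisfies $\mathsf k(B)\le 1/|K|$. A single term $g$ is a $\langle g\rangle$-block. A block for the trivial subgroup is tiny.

**Lemma 1.**

(a) Let $K$ have index $d$ in a cyclic group $C$, and let $B_1,\dots,B_d$ be disjoint $C$-blocks. Then some concatenation $B_iB_{i+1}\cdots B_j$ is a $K$-block. In particular, the union of $|C|$ disjoint $C$-blocks contains a tiny subsequence.

(b) Replacing disjoint blocks of a tiny-free sequence by their products gives a tiny-free sequence.

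*Proof.* (a) Two of the $d+1$ products $\pi(B_1)\cdots\pi(B_j)$, $0\le j\le d$, agree modulo $K$. The blocks between them have product in $K$ and total cross number at most $d/|C|=1/|K|$.

(b) A $K$-block $B$ satisfies $\mathsf k(B)\le 1/|K|\le 1/\operatorname{ord}(\pi(B))$. Given a tiny subsequence of the new sequence, expand each new term into its ordered block. This preserves the product and does not increase the cross number. ∎

## 3. Short tiny subsequences

**Lemma 2.** Let $R$ be a sequence of elements of odd order that has a tiny subsequence. Let $v=|U(R)|$, and let $q$ be the number of distinct subgroups $\langle h\rangle$ with $h$ a term of $R$. If $q\ge2$, then $R$ has a tiny subsequence of length at most $v-q$.

*Proof.* Call these $q$ subgroups *occupied*. A nontrivial cyclic group of odd order has at least two generators, so $v\ge q+1$. This settles the case in which $1$ is a term of $R$. Assume from now on that it is not.

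Let $T$ be a tiny subsequence. Let $C$ be generated by a term of $T$ of largest order, and put $M=|C|$. Then $|T|\le M$.

Let $s\ge1$ be the number of occupied subgroups contained in $C$, and let $w=|U(R)\setminus C|$. Each of the other $q-s$ occupied subgroups has at least two generators, all outside $C$. Hence $q-s\le w/2$, and
$$v-q\ \ge\ M-s+w/2. \tag{1}$$
If $w\ge2s$, then $T$ is short enough. So assume $w\le 2s-1$. Then $s\ge2$, because $s=1$ and $q\ge2$ would give $w\ge2$. By (1), it suffices to find a tiny subsequence of length at most $M-s$.

The $s$ occupied subgroups of $C$ are nontrivial and have distinct odd indices in $C$. Let $D$ be the one of largest index, and call this index $d$. Then
$$3\le 2s-1\le d\le M/3. \tag{2}$$
Let $a$ be the number of terms of $T$ that generate $C$.

*Case 1: $a\ge M-d$.* Split $M-d$ of these terms into $|D|-1$ sets of size $d$. By Lemma 1(a), each set contains a $D$-block. A term of $R$ generating $D$ is one more $D$-block, and it is disjoint from the others since $D\ne C$. By Lemma 1(a), these $|D|$ blocks contain a tiny subsequence. Its length is at most
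$$M-d+1\le M-2s+2\le M-s.$$

*Case 2: $a\le M-d-1$.* Let $x$ be a term of $T$ that does not generate $C$. If $x\in C$, then $\operatorname{ord}(x)\le M/3$. If $x\notin C$, then $\langle x\rangle\cap C$ has index at least $3$ in $\langle x\rangle$, so by (2)
$$\tfrac23\operatorname{ord}(x)\le w\le 2s-1\le M/3.$$
In both cases $\operatorname{ord}(x)\le M/2$. Since $\mathsf k(T)\le1$, we get $a+2(|T|-a)\le M$. Therefore
$$|T|\le\frac{M+a}2\le M-\frac{d+1}2\le M-s.\qquad∎$$

## 4. Proof of Theorem B

We show that a tiny-free sequence $S$ with $|S|\ge|U(S)|-1$ is standard. This gives both assertions of the theorem. We use induction on $u=|U(S)|$. The empty sequence is standard, so let $S$ be nonempty. No term of $S$ equals $1$.

**Setup.** Let $p$ be the smallest prime dividing the order of some term. Among the Sylow $p$-subgroups of the groups $\langle g\rangle$, with $g$ a term of $S$, choose one of largest order. Call it $P$, and put $e=|P|\ge p$.

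Let $S_1$ consist of the terms $g$ with $P\le\langle g\rangle$, and let $S_0$ consist of the remaining terms. For a term $g$ of $S_1$, the choice of $P$ makes it the Sylow $p$-subgroup of $\langle g\rangle$. Thus
$$g=a(g)\,h(g),\qquad \langle g\rangle=P\times\langle h(g)\rangle,$$
where $a(g)$ generates $P$ and $h(g)$ has order prime to $p$. Every prime dividing $\operatorname{ord}(h(g))$ exceeds $p$, so this order is odd.

Let $R$ be the sequence of the elements $h(g)$, one for each term of $S_1$. Put $V=U(R)$ and $v=|V|$. Let $q$ be the number of distinct subgroups $\langle h(g)\rangle$. Then $1\le q\le v$, and $q$ is also the number of distinct subgroups $\langle g\rangle$ with $g$ in $S_1$.

Every element of $V$ centralizes $P$ and has order prime to $p$. Hence the set
$$W=\{ah:\ \langle a\rangle=P,\ h\in V\}\subseteq U(S)$$
has exactly $(1-1/p)\,ev$ elements, and $P\le\langle x\rangle$ for every $x\in W$. In particular $V\subseteq U(S)\setminus W$, so $v<u$.

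**Step 1: $|S_1|\ge ev-q$.** For each of the $q$ subgroups $C=\langle g\rangle$ with $g$ in $S_1$, split the terms generating $C$ into sets of size $p$, leaving at most $p-1$ over. By Lemma 1(a), each set contains a $C^p$-block, where $C^p$ is the subgroup of index $p$ in $C$. This gives $b$ disjoint blocks, where
$$b\ge\frac{|S_1|-(p-1)q}{p}.$$

Let $S'$ consist of $S_0$ and the products of these blocks. By Lemma 1(b), $S'$ is tiny-free. None of the groups $C^p$ contains $P$, and neither does $\langle g\rangle$ for $g$ in $S_0$. So $U(S')\subseteq U(S)\setminus W$, and induction gives
$$|S_0|+b\le u-|W|-1.$$
Subtracting this from $|S_0|+|S_1|\ge u-1$, we obtain
$$\Big(1-\frac1p\Big)ev=|W|\le|S_1|-b\le\Big(1-\frac1p\Big)(|S_1|+q).$$
This is the claimed bound.

**Step 2: $q=1$.** Suppose that $h(x_1)\cdots h(x_t)=1$ is an ordering of a tiny subsequence of $R$, where the $x_i$ are terms of $S_1$. Each $h(x_i)$ centralizes $P$, so
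$$x_1\cdots x_t=a(x_1)\cdots a(x_t)\in P.$$
Also $\operatorname{ord}(x_i)=e\cdot\operatorname{ord}(h(x_i))$, so $x_1,\dots,x_t$ form a $P$-block. Since $S$ is tiny-free, Lemma 1(a) shows that $R$ does not have $e$ disjoint tiny subsequences.

On the other hand, $v<u$, so by induction any $v$ terms of $R$ contain a tiny subsequence. By Step 1, $|R|\ge ev-q\ge v$. If $q\ge2$, Lemma 2 gives a tiny subsequence of length at most $v-q$. Removing it leaves at least $(e-1)v$ terms, and these contain $e-1$ further disjoint tiny subsequences. This is a contradiction, so $q=1$.

**Step 3: $S$ is standard.** All terms of $S_1$ now generate the same cyclic group $C$, of order $m=ev$. Step 1 gives $|S_1|\ge m-1$, and Lemma 1(a) gives $|S_1|\le m-1$. Write the terms as $x_1,\dots,x_{m-1}$. Since $\mathsf k(S_1)<1$, no nonempty subsequence of $S_1$ has product $1$.

If two terms differed, say $x_1\ne x_2$, then
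$$x_2,\quad x_1,\quad x_1x_2,\quad\dots,\quad x_1x_2\cdots x_{m-1}$$
would be $m$ distinct nonidentity elements of $C$. Hence $S_1=g^{[m-1]}$ for a generator $g$ of $C$.

By Lemma 1(b), the sequence $S''=S_0\cdot(g^p)^{[m/p-1]}$ is tiny-free. As in Step 1, $U(S'')\subseteq U(S)\setminus W$. Since $|W|=m-m/p$,
$$|S''|=|S|-|W|\ge|U(S'')|-1.$$
By induction, $S''$ is standard. If $m>p$, then $g^p$ has order $m/p$, so it occurs exactly $m/p-1$ times in $S''$ and does not occur in $S_0$. If $m=p$, then $C^p=1$. In either case $S_0$ is standard, and $\langle x\rangle\cap C^p=1$ for every term $x$ of $S_0$.

Every subgroup of $C$ of prime order either lies in $C^p$ or equals $P$. Since $P\not\le\langle x\rangle$ for $x$ in $S_0$, it follows that $\langle x\rangle\cap C=1$. Thus $S$ is standard. ∎

Since $U(S)\subseteq G$, Theorem B gives $\mathsf{ti}(G)\le|G|$. This proves the conjecture.

## 5. The case of equality

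### 5.1. The listed groups attain the bound

For each group we give a tiny-free sequence of length $|G|-1$.

* For a cyclic group $\langle g\rangle$, take $g^{[|G|-1]}$.
* For an elementary abelian $2$-group, take each involution once.
* For a dihedral group with rotation subgroup $\langle g\rangle$ of order $m$, take $g^{[m-1]}$ and each reflection once. A nonempty product-one subsequence contains at least two reflections. If it is tiny, it consists of exactly two reflections, and these would have to be equal.
* For $A_4$, take each involution once. Choose a generator of each of the four subgroups of order $3$, two in each nontrivial coset of the Klein four-group, and take each of them twice. No two terms have product $1$. So a tiny subsequence would consist of three terms of order $3$, all in one coset. Two of them would be equal, hence all three, which is impossible.

### 5.2. A subadditive function

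Conversely, suppose that $\mathsf{ti}(G)=|G|$ and that $G$ is not cyclic. By Theorem B there is a standard tiny-free sequence $S=\prod_i g_i^{[m_i-1]}$ with $U(S)=G$.

The subgroups $\langle g_i\rangle$ are exactly the maximal cyclic subgroups of $G$, and we call them *components*. Define $\theta(g_i^a)=a/m_i$ for $0\le a<m_i$. Then:

**(i)** Distinct components intersect trivially, and on each component $\theta:G\to[0,1)$ is an injective homomorphism modulo $1$.

**(ii)** If $x,y\ne1$ lie in different components, then $\theta(xy)<\theta(x)+\theta(y)$.

To see (ii), note that $xy$ lies in a third component. So $x$, $y$ and $(xy)^{-1}$ are products of disjoint subsequences of $S$, with cross numbers $\theta(x)$, $\theta(y)$ and $1-\theta(xy)$. These three numbers must sum to more than $1$.

Properties (i) and (ii) pass to subgroups of $G$. Property (i) has the following consequence.

**(iii)** Commuting nonidentity elements $x,y$ of different components have the same order.

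Indeed, $(xy)^{\operatorname{ord}x}=y^{\operatorname{ord}x}$ lies in two different components and so equals $1$. The same holds with $x$ and $y$ exchanged.

Call $x\ne1$ *basic* if $\theta(x)=1/\operatorname{ord}(x)$. Every nontrivial cyclic subgroup has exactly one basic generator. Call a component *big* if its order is at least $3$. Write $n=|G|$.

The next two lemmas use only (i) and (ii), so they also apply to subgroups of $G$.

**Lemma 3.** If $C$ is a big component, then $N_G(C)$ is either $C$ or dihedral of order $2|C|$. Consequently the conjugates of $C$ cover at least $n/3$ nonidentity elements.

*Proof.* Let $g$ be the basic generator of $C$, of order $m$. Suppose that $h\in N_G(C)\setminus C$ has order $l\ge3$. If $l>m$, then some nonidentity power of $h$ centralizes $g$, and this power has order $m$ by (iii). So we may assume that $3\le l\le m$ and that $h$ is basic.

Let $z\in\{h,h^2\}$. Every $x\in Cz$ satisfies $\langle x\rangle\cap C=1$. Its order therefore equals that of its image in $N_G(C)/C$, which is $\operatorname{ord}(z)\le m$. So the values of $\theta$ on $Cz$ are multiples of $1/\operatorname{ord}(z)$.

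By (ii), $\theta(gx)<\theta(x)+1/m$, which forces $\theta(gx)\le\theta(x)$ for all $x\in Cz$. Thus $\theta$ is constant on $Cz$. It follows that
$$\theta(gh\cdot h)=2/l=\theta(gh)+\theta(h).$$
This contradicts (ii), since $gh$ and $h$ lie in different components.

So every element of $N_G(C)\setminus C$ is an involution, and hence inverts $g$. A product of two such elements centralizes $g$ and therefore lies in $C$. This proves the first assertion. The conjugates of $C$ then cover at least $(m-1)n/(2m)\ge n/3$ nonidentity elements. ∎

**Lemma 4.** If a big component $C\ne G$ is its own normalizer, then $G\cong A_4$.

*Proof.* Put $m=|C|$. By Frobenius's theorem, the identity and the elements outside all conjugates of $C$ form a normal subgroup $K$ of order $n/m$, and $C$ acts freely on $K\setminus\{1\}$. In particular $|K|>m$. Since $|K|-1<n/3$, Lemma 3 shows that all big components are conjugate to $C$. So $K\setminus\{1\}$ consists of involutions.

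The $|K|$ conjugates of $C$ have $|K|$ basic generators. Two of them, $g\ne h$, lie in the same coset of $K$. For $0\le a\le m-2$, the element $g^ah$ lies outside $K$, so $\theta(g^ah)$ is a positive multiple of $1/m$. By (ii) and induction on $a$, all these values equal $1/m$. The element $g^{m-1}h$ is an involution in $K$, so (ii) gives $1/2<2/m$. Hence $m=3$.

One of the two nontrivial cosets of $K$ contains at least $|K|/2$ basic elements. Let $g$ now denote one of these. Conjugation by $g$ splits $gK\setminus\{g\}$ into orbits of size $3$. For $y=gk$ with $k\in K\setminus\{1\}$, the conjugate $y'=g^{-1}yg=kg$ satisfies $gyy'=1$. If $y$ and $y'$ were both basic, then $\theta(gy)=2/3$, contrary to (ii). So each orbit has at most one basic element, and
$$|K|/2\le1+(|K|-1)/3 .$$
Thus $|K|=4$ and $G\cong A_4$. ∎

### 5.3. Reduction to $S_4$ and $A_5$

If no component is big, then $G$ is an elementary abelian $2$-group. By Lemmas 3 and 4, we may therefore assume that big components exist and that each has index $2$ in its normalizer, which is dihedral.

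Let $\langle t\rangle$ be a component of order $2$, and put $Q=C_G(t)$. By (iii), $Q$ is an elementary abelian $2$-group. We claim that $|Q|\le4$.

Suppose that $|Q|\ge8$. Then $Q$ meets every big component trivially, since otherwise it would lie in the dihedral normalizer of that component. So for every $s\in Q\setminus\{1\}$, the group $C_G(s)$ is elementary abelian and contains $Q$, and hence equals $Q$. It follows that distinct conjugates of $Q$ intersect trivially and that $N_G(Q)/Q$ acts freely on $Q\setminus\{1\}$.

If $N_G(Q)=Q$, the conjugates of $Q$ cover at least $7n/8$ nonidentity elements outside the big components, contrary to Lemma 3. Otherwise $N_G(Q)/Q$ has odd order greater than $1$, so $N_G(Q)$ contains an element $x$ of odd prime order. Then $\langle x\rangle$ is a self-normalizing big component of $Q\langle x\rangle$, and Lemma 4 gives $|Q|=4$. This contradiction proves the claim.

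Consequently every conjugacy class of components covers at least $n/4$ nonidentity elements.

Suppose that $|C_G(t)|=2$ for some component $\langle t\rangle$ of order $2$, and take a big component, of order $m$. These two classes leave $n/(2m)-1<n/4$ nonidentity elements uncovered. So they leave none, $n=2m$, and $G$ is dihedral.

In the remaining case every component has index $2$ in its normalizer. Let $d_1,\dots,d_c$ be the orders of representatives of the conjugacy classes of components. Counting nonidentity elements gives
$$\sum_{j=1}^c\Big(1-\frac1{d_j}\Big)=2-\frac2n,\qquad 2\le d_j\le \frac n2 .$$
This forces $c=3$, and $(d_1,d_2,d_3;n)$ is one of the following.

* $(2,2,m;2m)$. Then $G$ is dihedral.
* $(2,3,3;12)$. This contradicts the conjugacy of Sylow $3$-subgroups.
* $(2,3,4;24)$. There are four Sylow $3$-subgroups, each with normalizer $S_3$. The kernel of the action on them is a normal subgroup of $S_3$ of order prime to $3$, so it is trivial. Thus $G\cong S_4$.
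* $(2,3,5;60)$. There are six Sylow $5$-subgroups, and it is a standard fact that such a group of order $60$ is isomorphic to $A_5$.

### 5.4. Excluding $S_4$

Let $a,b,c$ be the three basic $4$-cycles. Their squares are the three double transpositions, so
$$(ab)(bc)(ca)=a\,b^2c^2\,a=a^4=1.$$
Each of $ab$, $bc$, $ca$ is a nonidentity even permutation with $\theta<1/2$, and so is basic of order $3$. Then $\theta(ab\cdot bc)=2/3$, and (ii) forces $ab=bc$. Exchanging $a$ and $c$ gives $cb=ba$. Hence $b^{-1}ab=c=bab^{-1}$, so $b^2$ commutes with $a$. This contradicts (iii).

### 5.5. Excluding $A_5$

We compose permutations from right to left. There are two conjugacy classes of $5$-cycles in $A_5$. Inversion preserves them and squaring exchanges them.

Let $g$ be any basic $5$-cycle, and relabel the points so that $g=(1\,2\,3\,4\,5)$. Put
$$y_0=(1\,3\,5\,4\,2),\qquad y_i=g^iy_0g^{-i}\quad(i\in\mathbb Z/5).$$
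The $5$-cycles outside $\langle g\rangle$ are the $y_i^{\pm1}$, which are conjugate to $g$, and the $y_i^{\pm2}$, which are not.

*All basic $5$-cycles are conjugate.* Suppose that $\alpha$ of them are conjugate to $g$ and $\beta$ are not, and let $h$ be one of the latter. Since $gy_0^2=(2\,4)(3\,5)$ has $\theta=1/2>2/5$, property (ii) shows that $h\neq y_0^2$. The same argument excludes each $y_i^2$. So $h=y_i^{-2}$ for some $i$. Up to conjugation by $g^i$, the elements $gh,\ g^2h,\ g^3h,\ g^4h$ are
$$(1\,5\,2),\qquad(3\,4\,5),\qquad(1\,2\,3\,5\,4),\qquad(1\,3)(2\,4).$$
Applying (ii) along this list gives $\theta(gh)=\theta(g^2h)=1/3$ and $3/10<\theta(g^3h)<8/15$. Thus $\theta(g^3h)=2/5$.

Since $g^3h$ is not conjugate to $g$, it is the square of a basic element conjugate to $g$. That element is not $g$, because $h\notin\langle g\rangle$. The map $h\mapsto g^3h$ is injective, so $\beta\le\alpha-1$. If $\beta\ge1$, the same argument with the two classes exchanged gives $\alpha\le\beta-1$. Hence $\beta=0$.

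*A tiny subsequence exists.* For each $i$, exactly one of $y_i$ and $y_i^{-1}$ is now basic. Let $J$ be the set of $i$ for which $y_i^{-1}$ is basic. By (ii), if a product of two distinct basic $5$-cycles is a $5$-cycle, then it is basic. Direct multiplication gives
$$y_i^{-1}g=y_{i+2},\qquad y_{i+1}y_{i-1}=y_i .$$
The first identity shows that no two elements of $J$ differ by $2$. The second shows that $|J|\ne1$. After shifting indices, $J=\varnothing$ or $J=\{0,1\}$. In these two cases, respectively, the identities
$$y_4y_3y_2y_1y_0=1,\qquad y_4\,y_1^{-1}y_0^{-1}y_2\,g=1$$
exhibit five distinct terms of $S$, each of order $5$, with product $1$. They form a tiny subsequence, a contradiction.

This completes the proof of Theorem A. ∎

## 6. Proof of Theorem C

The cyclic subgroups contained in $U(S)$ have prime-power order. They form a tree rooted at the trivial subgroup, in which the parent of a nontrivial subgroup is its unique maximal subgroup. Working from the leaves, define
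$$N(K)=1+\sum_{C\text{ a child of }K}\big(|C:K|\,N(C)-1\big).$$

We claim that any list of $N(K)$ terms, each generating $K$ or a descendant of $K$, contains a $K$-block whose ordering is that of the list. We argue by induction from the leaves.

If some term generates $K$, that term is such a block. Otherwise, for some child $C$ of $K$, at least $|C:K|\,N(C)$ terms generate $C$ or a descendant of $C$. Take $|C:K|$ successive runs of $N(C)$ such terms. By induction, each run contains a $C$-block in the order of the list. Lemma 1(a) concatenates consecutive blocks, so it yields a $K$-block in the order of the list. This proves the claim.

Put $F(K)=|K|\,(N(K)-1)$. The recursion becomes
$$F(K)=\sum_{C\text{ a child of }K}\big(F(C)+|C|-|K|\big).$$
Here $|C|-|K|$ is the number of generators of $C$. Summing over the tree gives $F(1)=|U(S)|-1$, so $N(1)=|U(S)|$. The claim for the trivial subgroup is Theorem C. ∎
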